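# Unconstrained Supersymmetric Yang-Mills Theories in $D\geq 11$

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct supersymmetric Yang-Mills actions in every dimension $D\geq3$ and every signature, with no constraint on the fields. The bosonic part is the ordinary $D$-dimensional Yang-Mills action, and Lorentz symmetry is broken only in the kinetic matrix of the gaugini. We classify all such actions and find the exact maximal number $N$ of supercharges. With one time and no ghosts, it is $2(D-2)$ for $D=3,4,6,10$, two for all other even $D$, and one for all other odd $D$. For $D\geq11$ and arbitrary signature $(s,t)$ we have $N\leq3$, with equality possible exactly when $s\equiv t\equiv1\pmod 4$ or $s=t$ is odd. In particular, the sixteen supercharges of the null-vector theories in signature $(9+m,1+m)$ cannot be kept once their constraints are removed.

# 1. Introduction

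A Lorentz invariant action for a non-abelian gauge field and one spinor is supersymmetric in $D=3,4,6,10$ [1], a fact tied to the division algebras [2]. Supersymmetric Yang-Mills (SYM) equations beyond ten dimensions were found in signatures $(10,2)$ [3] and $(11,3)$ [4] with the help of constant null vectors. Nishino [5] extended them to all signatures $(9+m,1+m)$. He later gave a Lagrangian in $(10,2)$ [6] and a one-time action in $(10,1)$ [7], and suggested that one-time theories might exist in all $D\geq12$. Superalgebras in related signatures are studied in [8].

The theories in [3–7] all obey a constraint $n^\mu F_{\mu\nu}=0$, imposed either by hand or by multipliers. As a result they carry only the $8+8$ degrees of freedom of ten-dimensional SYM [7,9]. We ask instead how much supersymmetry is possible when all $D-2$ polarizations of the gauge field propagate in all $D$ dimensions.

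Let $V=\mathbb R^{s,t}$ have $s$ space and $t$ time directions, with $D=s+t\geq3$, and let the gauge algebra be compact and non-abelian. The gaugino $\psi$ is an adjoint anticommuting field with values in a real vector space $W$ of any finite dimension $M$. With adjoint indices suppressed, we consider

$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac i2\,\Gamma^\mu(\psi,D_\mu\psi).\tag{1.1}$$

The $\Gamma^\mu$ are arbitrary constant symmetric bilinear forms on $W$. We require only that $\Gamma_p\equiv p_\mu\Gamma^\mu$ be invertible for some $p$, so that $\psi$ has a propagator. A theory is *ghost-free* if $t=1$ and $\Gamma_p$ is positive definite for some time-like $p$.

A *supercharge* $Q=(e,f)$ is an invariance of the action of the usual form

$$\delta_QA_\mu=i\epsilon\,e_\mu(\psi),\qquad \delta_Q\psi=\tfrac12\epsilon\,f^{\mu\nu}F_{\mu\nu},\tag{1.2}$$

with one anticommuting parameter $\epsilon$ and constant linear maps $e:W\to V$ and $f:\Lambda^2V\to W$. We shall see that two supercharges always anticommute on $A_\mu$ into a translation $c(Q,Q')\in V$. We define $N$ as the dimension of the space of supercharges modulo the kernel of this bracket. For ghost-free theories that kernel is zero.

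**Theorem.**

*(i) Among ghost-free theories (1.1), the maximum of $N$ is*

$$N_{\max}=\begin{cases}2(D-2)&\text{for } D=3,4,6,10,\\ 2&\text{for all other even } D,\\ 1&\text{for all other odd } D.\end{cases}\tag{1.3}$$

*(ii) Among all theories (1.1) of signature $(s,t)$ with $D\geq11$, it is*

$$N_{\max}=\begin{cases}3&\text{if } s\equiv t\equiv1 \ (\mathrm{mod}\ 4),\text{ or if } s=t\text{ is odd},\\ 2&\text{otherwise, if } s,t \text{ are both odd or } s=t,\\ 1&\text{in the remaining cases.}\end{cases}\tag{1.4}$$

*(iii) Every theory (1.1) with $N\geq1$ is one of the theories (2.5) below.*

The constructions use known ideas. The $N=1$ mechanism is that of supersymmetric quantum mechanics on a space of connections [10]. The $N=2$ mechanism is that of $(0,2)$ gauge theories [11] and of cohomological theories of the Hermitian Yang-Mills equations [12]. To our knowledge, the $N=3$ series, the classification and the exact bounds are new.

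Sections 2, 3 and 4 give the theories with one, two and three supercharges. Section 5 proves (iii), and section 6 proves the upper bounds. Section 7 recovers the series of [5].

# 2. $N=1$ SYM in Arbitrary $D=(s,t)$

We regard $\Gamma_p$ also as a map $W\to W^*$, and write $e_a(w)\equiv a\cdot e(w)$ and $f(p,a)\equiv f^{\mu\nu}p_\mu a_\nu$. The action is invariant under (1.2) if and only if

$$\Gamma_pf(p,a)=p^2e_a-(p\cdot a)\,e_p\qquad(p,a\in V),\tag{2.1}$$

$$\Gamma_{e(w)}(w,w)=0\qquad(w\in W).\tag{2.2}$$

To see this, note that the part of $\delta_Q\mathcal L$ linear in $\psi$ is, up to a divergence,

$$i\epsilon\left[D_\mu F^{\mu\nu}e_\nu(\psi)-\tfrac12D_\mu F_{\nu\rho}\,\Gamma^\mu(f^{\nu\rho},\psi)\right].$$

Abelian plane waves show that (2.1) is necessary. It is also sufficient, because the tensors $p_\mu(p_\nu a_\rho-p_\rho a_\nu)$ span all values of $D_\mu F_{\nu\rho}$ allowed by the Bianchi identity. The remaining part is cubic in $\psi$. Three anticommuting fields contracted with the structure constants are totally symmetric in their $W$-indices and obey no other linear relation. This gives (2.2).

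Closure on $A_\mu$ is automatic: for every supercharge there is a unique vector $c=c(Q)$ with

$$e\big(f(p,b)\big)=(c\cdot p)\,b-(c\cdot b)\,p.\tag{2.3}$$

Put $T(a,p,b)\equiv e_a(f(p,b))$ and $\beta_p(a,b)\equiv T(a,p,b)-T(b,p,a)$. Evaluating (2.1) on $f(p,b)$ and using the symmetry of $\Gamma_p$, we get

$$p^2\beta_p(a,b)=(p\cdot a)\,T(p,p,b)-(p\cdot b)\,T(p,p,a).$$

Thus the two-form $\beta_p$, which is linear in $p$, satisfies $p\wedge\beta_p=0$. The Koszul complex is exact in degree $2<D$, so $\beta_p=c\wedge p$ for a constant $c$. The difference $T(a,p,b)-(c\cdot p)(a\cdot b)+(c\cdot b)(a\cdot p)$ is then symmetric in $a,b$ and antisymmetric in $p,b$. Such a tensor vanishes, which proves (2.3). The vector $c(Q)$ is quadratic in $Q$, and $c(Q,Q')$ denotes its polarization.

If $c(Q)=0$, then (2.1) and (2.3) give $\Gamma_p(f(p,a),f(p,a))=0$. In a ghost-free theory this forces $f(p,\cdot)=0$ on an open set of $p$. Hence $f=0$, and $e=0$ by (2.1), so the bracket has no kernel.

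We now give the theories. Choose a vector $c\neq0$ and a vector $u$ with $c\cdot u=1$, and set $H\equiv c^\perp$. Choose a space $K$ with a non-degenerate symmetric form $\langle\,,\rangle$, and an antisymmetric bilinear map $\kappa:H\times H\to K$ with

$$\langle\kappa(x,a),\kappa(x,a)\rangle=x^2a^2-(x\cdot a)^2.\tag{2.4}$$

Such data always exist: take $\kappa(x,a)=x\wedge a$ in $\Lambda^2H$, modulo the radical of the induced metric. In general the Gram form of $\kappa$ differs from that metric by a four-form, as in the higher-dimensional instanton equations of [13].

Let $W=H\oplus K$, with elements $w=(a,k)$. Decompose $p=p_0u+x$, where $p_0\equiv c\cdot p$ and $x\in H$. The kinetic matrix and transformation rule are

$$\Gamma_p(w,w)=p_0\left[u^2a^2-(u\cdot a)^2-\langle k,k\rangle\right]+2\left[(u\cdot x)a^2-(u\cdot a)(x\cdot a)+\langle\kappa(x,a),k\rangle\right],\tag{2.5}$$

$$e(a,k)=a,\qquad f(u,a)=(a,0),\qquad f(x,a)=(0,\kappa(x,a)).\tag{2.6}$$

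To confirm (2.1), take $a\in H$, so that $f(p,a)=(p_0a,\kappa(x,a))$. In $\Gamma_p\big(f(p,a),(b,k)\big)$ the two terms containing $k$ cancel, leaving

$$p_0^2\left[u^2\,a\cdot b-(u\cdot a)(u\cdot b)\right]+p_0\left[2(u\cdot x)\,a\cdot b-(u\cdot a)(x\cdot b)-(u\cdot b)(x\cdot a)\right]+\langle\kappa(x,a),\kappa(x,b)\rangle.$$

By (2.4) this equals $p^2\,a\cdot b-(p\cdot a)(p\cdot b)$, as required. For $a=p$ the condition is trivial, and $p$ and $H$ span $V$ for generic $p$. Condition (2.2) follows by putting $p_0=0$ and $x=a$ in (2.5). Equation (2.3) holds with the chosen $c$.

Next we compute the determinant. For $p_0\neq0$, the change of basis $(a,k)\mapsto f(p,a)+(0,k)$ has determinant $p_0^{D-1}$ and brings $\Gamma_p$ to the block form

$$p_0\left[p^2a^2-(p\cdot a)^2\right]-p_0\langle k,k\rangle.\tag{2.7}$$

On $V$, the form in square brackets has cofactor matrix proportional to $(p^2)^{D-2}p^\mu p^\nu$. Its determinant on $H$ is therefore proportional to $(p^2)^{D-2}p_0^2$, and

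$$\det\Gamma_p=C\,(p^2)^{D-2}\,(c\cdot p)^{M-2(D-2)},\qquad C\neq0.\tag{2.8}$$

So $\psi$ has a propagator. Besides the partners of the $D-2$ gauge polarizations, it has $M-2(D-2)$ modes with $c\cdot p=0$.

Closure on the gaugino follows from

$$f\big(p,e(w)\big)-(c\cdot p)\,w=\big(0,\ \kappa(x,a)-p_0k\big).\tag{2.9}$$

The right side is the $K$-component of $\Gamma_pw$, so it vanishes on the field equation $\Gamma^\mu D_\mu\psi=0$. Hence, on shell,

$$[\delta_2,\delta_1]A_\nu=2i\epsilon_1\epsilon_2\,c^\mu F_{\mu\nu},\qquad[\delta_2,\delta_1]\psi=2i\epsilon_1\epsilon_2\,c^\mu D_\mu\psi.\tag{2.10}$$

For $t=1$, the choice $c^\mu=-u^\mu=-\delta^\mu_0$ and $K=\Lambda^2H$ gives a ghost-free theory in every dimension:

$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac i2\lambda_jD_0\lambda_j+\tfrac i4\chi_{jk}D_0\chi_{jk}+i\chi_{jk}D_j\lambda_k,\tag{2.11}$$

$$\delta_QA_0=0,\qquad\delta_QA_j=i\epsilon\lambda_j,\qquad\delta_Q\lambda_j=-\epsilon F_{0j},\qquad\delta_Q\chi_{jk}=\epsilon F_{jk}.$$

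# 3. $N=2$ SYM in Even Dimensions

We first give a criterion for extended supersymmetry. Take $c$ and $u$ both null, and let $U\equiv\{c,u\}^\perp$, which has signature $(s-1,t-1)$. Set $\kappa(c,\cdot)=0$, so that $\kappa$ is a map on $U$ obeying (2.4). Suppose there are antisymmetric operators $J_1,\dots,J_{N-1}$ on $U$ and vectors $k_r\in K$ with

$$J_rJ_{r'}+J_{r'}J_r=-2q_r\delta_{rr'},\quad q_r=\pm1,\qquad\kappa(x,J_rx)=x^2k_r\quad(x\in U).\tag{3.1}$$

We claim that the theory then has at least $N$ supercharges.

Let $Y\equiv\mathbb R\oplus K$, with the form $\eta^2+\langle k,k\rangle$ on $(\eta,k)$, and define

$$B_xz\equiv B^{jk}x_jz_k\equiv\big(x\cdot z,\ \kappa(x,z)\big)\in Y.$$

For $\xi\in\mathbb R^N$ put

$$\sigma\equiv\xi^0+\sum_r\xi^rJ_r,\qquad\ell\equiv\Big(\xi^0,\sum_r\xi^rk_r\Big),\qquad q(\xi)\equiv(\xi^0)^2+\sum_rq_r(\xi^r)^2.$$

Writing $a=\lambda-\eta c$ and $\chi=(\eta,k)$ in (2.5), we have $\psi=(\lambda,\chi)\in U\oplus Y$. Let the subscripts $+$ and $-$ denote contraction with $c$ and $u$. The Lagrangian and transformation rule are

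$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+i\lambda^jD_-\lambda_j-\tfrac i2\langle\chi,D_+\chi\rangle+i\langle\chi,B^{jk}\rangle D_j\lambda_k,\tag{3.2}$$

$$\begin{aligned}&\delta_QA_j=i\epsilon(\sigma^T\lambda)_j,\qquad\delta_QA_+=0,\qquad\delta_QA_-=-i\epsilon\langle\ell,\chi\rangle,\\&\delta_Q\lambda_j=\epsilon\,\sigma_j{}^kF_{+k},\qquad\delta_Q\chi=\epsilon\left(\tfrac12B^{jl}\sigma_l{}^kF_{jk}-\ell F_{+-}\right).\end{aligned}\tag{3.3}$$

The invariance rests on five identities:

$$\sigma^T\sigma=q(\xi),\quad B_x^TB_x=x^2,\quad B_x\sigma x=x^2\ell,\quad B_x^T\ell=\sigma x,\quad B_{\sigma^T\lambda}\lambda=\lambda^2\ell.\tag{3.4}$$

The first three restate (2.4) and (3.1). The fourth follows by applying $B_x^T$ to the third. The fifth follows by putting $\lambda=\sigma x$ when $q(\xi)\neq0$, and then for all $\xi$ by continuity.

Identify $W^*$ with $W$ by the metrics on $U$ and $Y$. For $p=p_+u+p_-c+x$ and $x,z\in U$, equations (3.2) and (3.3) say

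$$\Gamma_p(\lambda,\chi)=\big(2p_-\lambda+B_x^T\chi,\ B_x\lambda-p_+\chi\big),\qquad e_p=(\sigma x,\,-p_+\ell),$$

$$f(p,z)=\big(p_+\sigma z,\ B_x\sigma z-(x\cdot z)\ell\big),\qquad f(p,c)=(0,\,-p_+\ell).$$

Using (3.4), we find

$$\begin{aligned}\Gamma_pf(p,z)&=\big(p^2\sigma z-(x\cdot z)\sigma x,\ p_+(x\cdot z)\ell\big)=p^2e_z-(p\cdot z)e_p,\\ \Gamma_pf(p,c)&=\big(-p_+\sigma x,\ p_+^2\ell\big)=-(p\cdot c)\,e_p.\end{aligned}$$

Since $e_c=0$, and $p$, $c$ and $U$ span $V$ for generic $p$, this proves (2.1). For $w=(\lambda,\chi)$ we have $e(w)=\sigma^T\lambda-\langle\ell,\chi\rangle c$, so

$$\Gamma_{e(w)}(w,w)=-2\langle\ell,\chi\rangle\lambda^2+2\langle B_{\sigma^T\lambda}\lambda,\chi\rangle=0,$$

which is (2.2). Finally, $e(f(u,z))=q(\xi)z$ and $f(c,z)=0$ show that $c(Q)=q(\xi)\,c$. The form $q$ has rank $N$, and the claim follows. On-shell closure of the whole algebra is confirmed at the end of section 5.

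We now solve (3.1) for $N=2$. An antisymmetric $J$ with $J^2=-q$ exists on $U$ for $q=+1$ if $s$ and $t$ are both odd, and for $q=-1$ if $s=t$. Let $(\,,)$ be the induced metric on $\Lambda^2U$, and define

$$\omega_J(x\wedge z)\equiv Jx\cdot z,\qquad R_J(x\wedge z)\equiv q\,Jx\wedge Jz.$$

The operator $R_J$ is a symmetric involution, and

$$\big(x\wedge z,R_J(x\wedge z)\big)=q\,\omega_J(x\wedge z)^2,\qquad R_J(x\wedge Jx)=x\wedge Jx,\qquad\omega_J(x\wedge Jx)=q\,x^2.\tag{3.5}$$

Consider the symmetric form

$$G_2(\alpha,\beta)\equiv\big(\alpha,(1-R_J)\beta\big)+q\,\omega_J(\alpha)\,\omega_J(\beta).\tag{3.6}$$

Let $K$ be $\Lambda^2U$ modulo the radical of $G_2$, with the form induced by $G_2$, and let $\kappa(x,z)$ be the class of $x\wedge z$. The first identity in (3.5) gives (2.4). The other two give $G_2(\alpha,x\wedge Jx)=x^2\omega_J(\alpha)$, which is the last condition in (3.1).

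For $t=1$ and $D=2n+2$, the space $U$ is Euclidean and $G_2\geq0$. Then $\Gamma_{c-u}$ is positive definite, so the theory is ghost-free. Here $K$ consists of the real forms of type $(2,0)+(0,2)$ and the Kähler form, and $M=n^2+n+2$. In signature $(11,1)$, for example, there are 32 real gaugini.

# 4. $N=3$ SYM in $D=4n+2$

Three supercharges require an anticommuting pair $J_1,J_2$. If $s\equiv t\equiv1\pmod4$, we take a quaternionic structure on $U$, with $q_1=q_2=1$. If $s=t$ is odd, we write $U=\mathbb R^2\otimes\mathbb R^{2n}$, with the product of two symplectic forms as its metric. The two real Pauli matrices acting on $\mathbb R^2$ then give a pair with $q_1=q_2=-1$.

In both cases $S\equiv J_1J_2$ is antisymmetric, $S^2=-q_1q_2$, and $R_S=R_{J_1}R_{J_2}=R_{J_2}R_{J_1}$. The theory is (3.2) and (3.3), with $K$ and $\kappa$ obtained as before from

$$\begin{aligned}G_3(\alpha,\beta)\equiv{}&\big(\alpha,(1-R_{J_1})(1-R_{J_2})\beta\big)\\&+q_1\,\omega_{J_1}(\alpha)\omega_{J_1}(\beta)+q_2\,\omega_{J_2}(\alpha)\omega_{J_2}(\beta)-q_1q_2\,\omega_S(\alpha)\omega_S(\beta).\end{aligned}\tag{4.1}$$

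Expanding the product and applying the first identity in (3.5) to $J_1$, $J_2$ and $S$ gives (2.4). For $r=1,2$, the bivector $x\wedge J_rx$ is annihilated by $1-R_{J_r}$ and by the two forms $\omega$ other than $\omega_{J_r}$. Hence $G_3(\alpha,x\wedge J_rx)=x^2\omega_{J_r}(\alpha)$, and (3.1) holds with $N=3$.

For $t=1$, the four-form in (4.1) is $\frac12(\omega_{J_1}^2+\omega_{J_2}^2-\omega_S^2)$, the generalized Cayley form of Bryant and Harvey [14]. In this case $G_3$ is a semi-definite form minus one square, and it has the eigenvalue $4-2n$ on $\omega_S$. Thus exactly one gaugino is a ghost when $D\geq14$. Section 6 shows that a ghost is unavoidable.

Together with [1], sections 2–4 attain every value in (1.3) and (1.4).

# 5. Completeness of the Construction

Let $Q$ be a supercharge of any theory (1.1), with $c\equiv c(Q)\neq0$. We show that $\Gamma$ and $Q$ have the form (2.5) and (2.6), for any choice of $u$. The argument is algebraic and also holds over $\mathbb C$.

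The first step is to prove

$$e_c=0.\tag{5.1}$$

Take orthonormal $p,b$ in the complexification of $V$, and put $\phi\equiv f(p,b)$ and $c_\parallel\equiv(c\cdot p)p+(c\cdot b)b$. Equation (2.1) and its polarization in $p$ give

$$\Gamma_p\phi=e_b,\qquad\Gamma_b\phi=-e_p,\qquad\Gamma_r\phi=-\Gamma_pf(r,b)\quad(r\perp p,b).$$

With (2.3), these imply

$$\Gamma_p(\phi,\phi)=c\cdot p,\qquad\Gamma_b(\phi,\phi)=c\cdot b,\qquad\Gamma_r(\phi,\phi)=-e_b\big(f(r,b)\big)=-c\cdot r.$$

Therefore $\Gamma_v(\phi,\phi)=v\cdot(2c_\parallel-c)$ for every $v$. Also $e(\phi)=(c\cdot p)b-(c\cdot b)p$, so $\Gamma_{e(\phi)}\phi=-e_{c_\parallel}$. Differentiating (2.2) at $\phi$ in any direction $w$ now gives

$$0=\Gamma_{e(w)}(\phi,\phi)+2\Gamma_{e(\phi)}(\phi,w)=-e_c(w),$$

which is (5.1).

Thus $e$ maps $W$ into $H=c^\perp$. By (2.3), $e(f(u,a))=a$ for $a\in H$. Hence $W=f(u,H)\oplus K$ with $K\equiv\ker e$. Also by (2.3), $\kappa(x,a)\equiv f(x,a)$ lies in $K$ for $x,a\in H$. This is (2.6).

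Differentiating (2.2) at $k\in K$ gives $\Gamma_x(k,k)=0$ for all $x\in H$. We may therefore define a form on $K$ by

$$\Gamma_p(k,k)=-(c\cdot p)\langle k,k\rangle.\tag{5.2}$$

Expanding (2.1) in powers of $p_0$, we get for $x,a\in H$

$$\begin{aligned}\Gamma_uf(u,a)&=u^2e_a-(u\cdot a)e_u,\\ \Gamma_xf(u,a)+\Gamma_u\kappa(x,a)&=2(u\cdot x)e_a-(u\cdot a)e_x-(x\cdot a)e_u,\\ \Gamma_x\kappa(x,a)&=x^2e_a-(x\cdot a)e_x.\end{aligned}\tag{5.3}$$

The first line and (5.2) give the first bracket of (2.5). The second line, evaluated on $k$ and on $f(u,a)$, gives the second bracket. The third line, evaluated on $f(u,a)$, gives (2.4). A vector in the radical of $\langle\,,\rangle$ would lie in the kernel of every $\Gamma_p$, so $\langle\,,\rangle$ is non-degenerate. This proves part (iii).

On-shell closure now follows for every theory with $N\geq1$. The endomorphism $f(p,e(\cdot))-c(Q)\cdot p$ is quadratic in $Q$. By (2.9), it has the form $R\,\Gamma_p$ with a constant matrix $R$ whenever $c(Q)\neq0$. Such $Q$ are dense, and the expressions $R\,\Gamma_p$ form a linear space, so the same holds for all $Q$. Polarization gives (2.10) for any two supercharges, with $c$ replaced by $c(Q_1,Q_2)$.

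# 6. Maximal Number of Supercharges

Assume $N\geq1$. Since (2.8) is a polynomial, $M\geq2(D-2)$. We distinguish three cases.

**Case A: $M=2(D-2)$.** We show that $D\in\{3,4,6,10\}$ and $N\leq2(D-2)$.

By (2.7), $\Gamma_p$ has corank $D-2$ at a generic point of the irreducible complex quadric $p^2=0$. All its cofactors are therefore divisible by $(p^2)^{D-3}$. By (2.8), $\tilde\Gamma_p\equiv p^2\Gamma_p^{-1}$ is then a polynomial, and it is linear in $p$.

So $\Gamma$ and $\tilde\Gamma$ make $W\oplus W^*$ a graded Clifford module. It follows that $2^{\lfloor(D-1)/2\rfloor}$ divides $2(D-2)$, which leaves $D=3,4,6,10$.

Applying $\tilde\Gamma_p$ to (2.1) shows that $\tilde\Gamma_pe_p$ is divisible by $p^2$. Hence $e_p=\Gamma_pw_0$ for a constant $w_0\in W$. Since $e$ determines $f$ through (2.1), we get $N\leq M$.

In the other two cases $M>2(D-2)$. Then $c(Q)\cdot p$, whenever non-zero, is the only linear factor of $\det\Gamma_p$. All the vectors $c(Q)$ are thus parallel:

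$$c(Q)=q(Q)\,c,\qquad N=\operatorname{rank}q.\tag{6.1}$$

We choose $c$ and $q$-orthogonal supercharges $Q_0,\dots,Q_{N-1}$ with $q(Q_0)=1$ and $q(Q_r)=q_r=\pm1$.

**Case B: $M>2(D-2)$ and $c^2\neq0$.** We show that $N\leq2$, and that $N=2$ requires $D=4$ or $8$.

Suppose $N\geq2$. Complexify, rescale so that $c^2=1$ and all $q_r=1$, and take $u=c$. Use the non-degenerate form $\Gamma_c$, written $(\,,)$, to identify $W^*$ with $W$. Put $\theta_\alpha(a)\equiv f_\alpha(c,a)$ and $E_\alpha\equiv\theta_\alpha(H)$. Equations (2.3), (5.1) and (5.3) give $\theta_\alpha(a)=(e_\alpha)_a$ and

$$\big(\theta_\alpha(a),\theta_\alpha(b)\big)=a\cdot b,\qquad\Gamma_x\theta_\alpha(x)=0,\qquad\Gamma_x^2\theta_\alpha(a)=-x^2\theta_\alpha(a)+(x\cdot a)\theta_\alpha(x).\tag{6.2}$$

Equation (5.2) says that $\Gamma_xE_\alpha^\perp\subset E_\alpha$.

For $\alpha\neq\beta$, the polarization of (2.3) in $Q$ gives $(\theta_\alpha(x),\theta_\beta(x))=0$. For $a\perp x$, equation (6.2) gives

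$$x^2\big(\theta_\alpha(x),\theta_\beta(a)\big)=-\big(\Gamma_x\theta_\alpha(x),\Gamma_x\theta_\beta(a)\big)=0.$$

Non-null vectors $x$ span $H$, so $E_\alpha\perp E_\beta$.

We can therefore define a bilinear product on $H$ by $\theta_0(x\times a)\equiv i\,\Gamma_x\theta_1(a)$. By (6.2),

$$x\times x=0,\qquad x\cdot(x\times a)=0,\qquad(x\times a)^2=x^2a^2-(x\cdot a)^2.$$

A non-degenerate quadratic space of dimension at least two, over a field of characteristic other than two, has such a cross product only in dimension 3 or 7 [15]. Hence $D=4$ or $8$. If $N\geq3$, then $\Gamma_xE_1\subset E_0\cap E_2=0$, contradicting (6.2).

**Case C: $M>2(D-2)$ and $c^2=0$.** We first show that the criterion (3.1) is necessary.

Take $u$ null, let $U=\{c,u\}^\perp$, and write the theory in the form (2.5) with respect to $Q_0$. Then $\ker\Gamma_u=f_0(u,U)$. For any supercharge $Q=(e,f)$ and $x\in U$, equation (2.1) gives $\Gamma_uf(u,x)=0$. Hence

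$$f(u,x)=f_0(u,\sigma_Qx),$$

where $\sigma_Q:U\to U$ is linear in $Q$ and $\sigma_{Q_0}=1$.

The polarization of (2.1) gives $\Gamma_cf(u,x)+\Gamma_uf(c,x)=2e_x$. Evaluate this on $f(u,x)$, using (2.5) on the left and (2.3) on the right. The result is

$$(\sigma_Qx)^2=q(Q)\,x^2.$$

So the operators $J_r\equiv\sigma_{Q_r}$ are antisymmetric and obey the Clifford relations in (3.1).

Next, (2.1) for $Q_r$ gives $\Gamma_xf_r(x,u)=x^2(e_r)_u$. On $k\in K$ this reads

$$-\langle\kappa(x,J_rx),k\rangle=x^2(e_r)_u(k),$$

so $\kappa(x,J_rx)=x^2k_r$ for a constant $k_r$. This proves (3.1).

The Clifford relations alone restrict the signature. For non-null $x$, the vectors $x$ and $J_rx$ are orthogonal and non-null, so $N\leq D-2$. If $N\geq2$, then $U$ is an orthogonal sum of planes spanned by $x,J_1x$. If $N\geq3$, it is an orthogonal sum of four-planes spanned by $x,J_1x,J_2x,Sx$, where $S=J_1J_2$. These planes are definite when the $q_r$ involved equal $+1$. If some $q_r=-1$, then $J_r$ reverses the sign of the metric, and $s=t$. These are exactly the conditions for $N\geq2$ and $N\geq3$ in (1.4).

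The remaining bounds come from $\kappa$. Suppose $N\geq3$, and complexify if necessary so that all $q_r=1$. Define $\mu(x)\equiv\kappa(x,Sx)$. For unit vectors $x,y$ with $y$ orthogonal to the four-plane of $x$, we claim

$$\langle\mu(x),\mu(x)\rangle=1,\qquad\langle\mu(x),\mu(y)\rangle=-1.\tag{6.3}$$

The first equation is (2.4). For the second, the polarization of (3.1) gives $\kappa(a,J_rb)=\kappa(J_ra,b)$ whenever $a\perp b$. Using this twice,

$$\kappa(x,Sy)=\kappa(J_1x,J_2y)=\kappa(J_2J_1x,y)=\kappa(y,Sx).$$

The polarization of (2.4) is

$$\langle\kappa(x,a),\kappa(y,b)\rangle+\langle\kappa(x,b),\kappa(y,a)\rangle=2(x\cdot y)(a\cdot b)-(x\cdot a)(y\cdot b)-(x\cdot b)(y\cdot a).$$

For $a=Sx$ and $b=Sy$ its right side vanishes. Therefore

$$\langle\mu(x),\mu(y)\rangle=-\langle\kappa(x,Sy),\kappa(x,Sy)\rangle=-1.$$

*A ghost-free theory with $N\geq3$ has $D=6$ or $10$.* Here $U$ is Euclidean, so all $q_r=1$ without complexifying. By (5.2) the form on $K$ is definite, and by (6.3) it is positive. If $\dim U\geq12$, choose unit vectors $x,y,z$ in three orthogonal four-planes. By (6.3), $\mu(x)+\mu(y)+\mu(z)$ has squared norm $3-6<0$, which is impossible. Hence $\dim U$ is 4 or 8.

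*Any theory with $N\geq4$ has $D\leq10$.* Over $\mathbb C$, the operator $J_1J_2J_3$ is a symmetric involution commuting with $J_1,J_2,J_3$. Its eigenspaces $U_\pm$ are non-degenerate, and each is an orthogonal sum of four-planes. On $U_\pm$ we have $S=\mp J_3$, so $\mu(x)=\mp k_3$ for every unit $x\in U_\pm$. If $U_\pm$ contained two four-planes, (6.3) would give both $\langle k_3,k_3\rangle=1$ and $\langle k_3,k_3\rangle=-1$. Hence $\dim U\leq8$.

We can now collect the bounds. For $D\geq11$, case A does not occur, case B has $N=1$, and case C has $N\leq3$ with the signature conditions above. This proves (ii).

For ghost-free theories in $D=3,4,6,10$, all three cases give $N\leq2(D-2)$. In every other dimension only cases B and C occur. They give $N\leq2$, with $N=2$ only for even $D$. This proves (i) and completes the proof of the Theorem.

# 7. Relation to Null-Vector Theories

Let $n^{(1)},\dots,n^{(m)}$ span a totally null subspace $\mathcal N\subset V$, and put $y^i\equiv n^{(i)}\cdot x$. The constraints of [5] are

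$$n^{(i)\mu}F_{\mu\nu}=0,\qquad n^{(i)\mu}D_\mu\lambda=0,\qquad n^{(i)}_\mu\gamma^\mu\lambda=0.\tag{7.1}$$

In a suitable gauge, the first two say that $n^{(i)}\cdot A=0$ and that no field varies along $\mathcal N$. The $y$-derivatives enter the Dirac equation only through $n^{(i)}_\mu\gamma^\mu$, so the third constraint removes them. The gauge field equation of [5] is wedged with all the $n^{(i)}$. It therefore retains only the components along $V_0\equiv\mathcal N^\perp/\mathcal N$, and by (7.1) these contain no $y$-derivatives. The components of $A$ along $dy^i$ are shifted away by the extra gauge symmetry of [5]. What remains is SYM on $V_0=\mathbb R^{9,1}$, with the $y^i$ as parameters.

Conversely, any theory (1.1) on $V_0=\mathbb R^{s_0,t_0}$ gives a null-vector theory in signature $(s_0+m,t_0+m)$. One lets its fields depend on $m$ parameters $y^i$, and treats the $dy^i$-components of $A$ as pure gauge. Sections 2–4 thus supply such a series over every $V_0$, odd dimensions included, and the series of [5] is the one over $\mathbb R^{9,1}$. Section 6 shows that more than eight supercharges occur only in case A with $\dim V_0=10$.

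Without constraints, by contrast, (1.4) gives for $m\geq1$:

| $m \bmod 4$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $N_{\max}$ in $D=(9+m,1+m)$ | 3 | 1 | 2 | 1 |

# 8. Concluding Remarks

We have shown that SYM beyond ten dimensions needs neither extra times nor constraints. In each dimension there is a ghost-free invariant action for which every solution of the $D$-dimensional Yang-Mills equations is a solution with $\psi=0$. In even dimensions it can be chosen to have two supercharges.

The classification also fixes what must be given up. For $D\geq11$ there are at most three supercharges, and they generate only one translation. The gaugino has additional modes with $c\cdot p=0$, so Lorentz symmetry is necessarily broken. Conversely, supercharges that generate two independent translations force case A, and hence a Clifford module in $D=3,4,6$ or $10$. The dimensions of [1] are thus recovered without assuming that the gaugino is a spinor.

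Our results are classical, and concern the fields $(A_\mu,\psi)$ with transformations of the form (1.2). We have not examined anomalies, or whether additional bosonic fields can raise the bounds.
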